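\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal speed ranges for traveling waves of repulsion/attraction chemotaxis models with logistic type source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study traveling waves of
\[
u_t=u_{xx}-\chi(u^mv_x)_x+u(1-u^\alpha),\qquad 0=v_{xx}-v+u^\gamma,\qquad x\in\R,
\]
with $m,\alpha,\gamma\ge1$. For $\chi<0$ we classify them for all parameters. The speeds form a half-line $[c^*,\infty)$, where $c^*$ is given by a min--max formula. Each speed carries exactly one wave up to translation, and this wave is monotone. We also find the limit of $c^*/\sqrt{|\chi|}$ as $\chi\to-\infty$.

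For every $\chi>0$, the speeds are exactly $[2,\infty)$, provided that $m+\gamma<2\alpha+3$. If $\alpha\ge m+\gamma-1$ and $\chi\le1$, all these waves connect $(1,1)$ and $(0,0)$. The threshold $1$ is optimal: for every $\chi>1$ and every $\bar c$, there are exponents with $\alpha=m+\gamma-1$ for which no wave of speed at most $\bar c$ connects these two states.
\end{abstract}

\noindent\textbf{Keywords.} Traveling waves, minimal speed, uniqueness, monotonicity, parabolic-elliptic chemotaxis model, logistic type source.

\medskip
\noindent\textbf{AMS Subject Classification (2020):} 35C07, 35Q92, 34C12, 34C29, 92C17.

\section{Introduction}

\subsection{Overview}

We consider the system
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}-\chi(u^mv_x)_x+f(u),&x\in\R,\\
0=v_{xx}-v+u^\gamma,&x\in\R,
\end{cases}
\qquad f(u)=u(1-u^\alpha),
\end{equation}
where $m,\alpha,\gamma\ge1$ throughout. It models a population $u$ that secretes a signal $v$. The signal repels if $\chi<0$ and attracts if $\chi>0$. By a \emph{wave} with speed $c$ we mean a bounded positive classical solution $(u,v)$ of
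\begin{equation}\label{tw}
u''+cu'-\chi(u^mv')'+f(u)=0,\qquad v''-v+u^\gamma=0\qquad\text{in }\R
\end{equation}
with $u(+\infty)=0$ and $\liminf_{x\to-\infty}u(x)>0$. A wave with $u(-\infty)=1$ is called a \emph{front}. Thus fronts are the traveling waves connecting $(1,1)$ and $(0,0)$. Since $v=K*u^\gamma$ with $K(x)=\frac12e^{-|x|}$, we often refer to $u$ alone as the wave.

For $\chi=0$, fronts exist exactly for $c\ge2$, and they are monotone and unique. For $\chi\ne0$, the closest earlier results are the following.

\begin{itemize}
\item (\emph{Repulsion, $m=\alpha=\gamma=1$}). The least speed is $2$ when $|\chi|$ is small \cite{He}, and it is at least $(1+o(1))\sqrt{|\chi|/2}$ as $\chi\to-\infty$ \cite{GHT}. The passage from pulled to pushed fronts near the porous medium limit is analyzed in \cite{AHS}. It is expected in \cite{GHT}, but not proved there, that the speeds fill a half-line.

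\item (\emph{Attraction, $m=\alpha=\gamma=1$}). Waves were first constructed for weak attraction \cite{NPR}. For $\chi<1/2$ there are fronts of all speeds $c\ge2$ \cite{SSX}. For every $\chi>0$ there is a wave of some speed $c\ge2$ \cite{HR}.

\item (\emph{General exponents}). Shen \cite[Theorem 1.1]{Sh} constructed fronts in two cases. In the first, $\chi\le0$, $\alpha\le m+\gamma-1$, and
\[
c>\max\{m+m^{-1},\ \theta+\theta^{-1}\},\qquad \theta^2=\gamma^2+(m\gamma+\gamma^2)|\chi|,
\]
and the fronts are monotone. In the second,
\[
\alpha=m+\gamma-1,\qquad 0\le\chi<\min\Big\{\frac12,\frac{2m+2\gamma}{m^2+m+2\gamma}\Big\},\qquad c>2.
\]
Above a further speed threshold, \cite{Sh} also proves stability and uniqueness among fronts with a prescribed tail. It reports work in progress by Z.-A.~Wang and collaborators on monotonicity and stability for $m=\alpha=\gamma=1$.
\end{itemize}

Our aim is to replace the sufficient conditions of \cite[Theorem 1.1]{Sh} by optimal ones.

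\subsection{Statements of the main results}

Let $\mathcal P$ be the set of $\phi\in C^2(\R)$ with $\phi'<0$, $\phi(-\infty)=1$ and $\phi(+\infty)=0$ for which the limits
\[
\mu(\phi)=\lim_{x\to-\infty}\frac{\phi'}{\phi-1},\qquad \lambda(\phi)=\lim_{x\to+\infty}\frac{-\phi'}{\phi}
\]
exist in $(0,\infty)$. For $\chi<0$, define
\begin{equation}\label{cstar}
c^*=\inf_{\phi\in\mathcal P}\ \sup_{x\in\R}\ \mathcal C[\phi](x),\qquad
\mathcal C[\phi]=\frac{\phi''-\chi\big(\phi^m(K*\phi^\gamma)'\big)'+f(\phi)}{-\phi'} .
\end{equation}
Put $D(s)=\gamma s^{m+\gamma-1}$, and let $c_\infty>0$ be the minimal front speed of $U_t=U_{xx}+D(U)f(U)$. This is also the minimal speed of the porous medium equation $U_t=(D(U)U_x)_x+f(U)$. For $c\ge2$, write $\kappa(c)=\frac12(c-\sqrt{c^2-4})$.

\begin{theorem}[Classification of waves with negative sensitivity]\label{T1}
Let $\chi<0$ and $m,\alpha,\gamma\ge1$.
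\begin{itemize}
\item[(1)] A wave with speed $c$ exists if and only if $c\ge c^*$.
\item[(2)] This wave is unique up to translation. It is a front, and $u'<0$, $v'<0$. If $c>c^*$, then $u'/u\to-\kappa(c)$ as $x\to+\infty$.
\item[(3)] We have $2\le c^*<\infty$, with $c^*=2$ if $|\chi|\le\frac1{70(m+\gamma)}$. Moreover,
\[
\lim_{\chi\to-\infty}c^*/\sqrt{|\chi|}=c_\infty .
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Waves with positive sensitivity]\label{T2}
Let $\chi>0$ and $m,\alpha,\gamma\ge1$.
\begin{itemize}
\item[(1)] If $m+\gamma<2\alpha+3$, a wave with speed $c$ exists if and only if $c\ge2$.
\item[(2)] If $\alpha\ge m+\gamma-1$ and $\chi\le1$, every wave is a front. Hence a front with speed $c$ exists if and only if $c\ge2$.
\item[(3)] For arbitrary exponents there is $C_0=C_0(m,\alpha,\gamma)$ such that a front with speed $c$ exists whenever $c\ge\max\{2,C_0\chi(1+\chi)\}$.
\item[(4)] Every wave satisfies $u'/u\to-\kappa(c)$ as $x\to+\infty$. If $\chi\gamma>\max\{\alpha,1+\frac{c^2}{4\alpha}\}$, then $u-1$ changes sign infinitely often as $x\to-\infty$.
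\end{itemize}
\end{theorem}

\begin{theorem}[Optimality of the threshold $\chi=1$]\label{T3}
Let $\chi>1$ and $\bar c\ge2$. For every sufficiently large $\alpha$, the exponents
\[
\gamma=\frac{\alpha+1+\frac52\sqrt\alpha}{\chi},\qquad m=\alpha+1-\gamma
\]
satisfy $m,\gamma\ge1$ and $\alpha=m+\gamma-1$, and there is no front with speed $c\le\bar c$. Waves exist for all $c\in[2,\bar c]$, and none of them has a limit at $-\infty$.
\end{theorem}

\subsection{Remarks}

\begin{remark}
\emph{Negative sensitivity.}
\begin{itemize}
\item[(1)] (\emph{Comparison with \cite{Sh}}). Theorem \ref{T1} removes the condition $\alpha\le m+\gamma-1$ and reaches the minimal speed. Uniqueness holds at every speed, with no assumption on the tail. Part (3) proves the speed-up conjectured in \cite[Remark 1.2(3)]{Sh}, with the constant suggested by the formal porous medium limit in \cite[Remark 1.2(2)]{Sh}.
\item[(2)] (\emph{Method}). Formula \eqref{cstar} is modeled on that of Hadeler and Rothe \cite{HaRo} for scalar equations. System \eqref{main} has no comparison principle. However, if the level $u$ is used as the independent variable, a change of unknowns makes \eqref{tw} cooperative; see \eqref{coop}.
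\end{itemize}
\end{remark}

\begin{remark}
\emph{Positive sensitivity.}
\begin{itemize}
\item[(1)] (\emph{Speed-up and oscillation}). It is conjectured in \cite[Remark 1.3(2)]{Sh} that strong attraction produces oscillatory waves and does not increase wave speeds. Theorem \ref{T2} proves both statements for waves when $m+\gamma<2\alpha+3$. Theorem \ref{T3} shows that the second statement is false for fronts.
\item[(2)] (\emph{Method}). We approximate on bounded intervals, as in \cite{BNS,NPR,HR}. The main new step is Lemma \ref{steep}, which compares the two flanks of the leading peak at equal levels. Part (2) uses an entropy function, a standard tool in this subject (see for example \cite{CRS}). Theorem \ref{T3} rests on a $1{:}2$ resonance, whose amplitude equations are classical \cite{AGH}. Waves with a periodic wake are known for the nonlocal Fisher--KPP equation, where they come from a Hopf bifurcation \cite{HKNT}.
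\end{itemize}
\end{remark}

\begin{remark}
\emph{What is not proved.} For $\chi>0$ and $m+\gamma\ge2\alpha+3$, existence remains open at speeds $2\le c<C_0\chi(1+\chi)$. The only missing ingredient is an a priori bound like Lemma \ref{bound}. We do not treat uniqueness for $\chi>0$, or the stability of waves.
\end{remark}

Section 2 contains a construction valid for both signs of $\chi$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5.

\section{Preliminary lemmas}

\subsection{Notation and the leading edge}

We call a locally Lipschitz function $g$ \emph{admissible} if $g=f$ on $[0,1]$ and $g\le f$ on $[1,\infty)$. A \emph{solution on a closed interval $I$} is a bounded $u\in C^2(I)$, with $u\ge0$ and $u\not\equiv0$, such that
\begin{equation}\label{nd}
u''+(c-\chi mu^{m-1}v')u'=\chi u^m(v-w)-g(u),\qquad w=u^\gamma\mathbf 1_I,\quad v=K*w .
\end{equation}
Waves for $g$ are defined as before. A \emph{finite wave} is a solution on $(-\infty,\ell]$, $\ell<\infty$, with $u(\ell)=0$ and $\liminf_{x\to-\infty}u>0$. For waves we put $\ell=\infty$. We write
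\[
q=v',\qquad P=v-q=\int_{-\infty}^xe^{y-x}w(y)\,dy,\qquad R=v+q=\int_x^\infty e^{x-y}w(y)\,dy .
\]
Then $|q|\le v$, and
\begin{equation}\label{PR}
P'=w-P,\qquad R'=R-w,\qquad (PR)'=2wq .
\end{equation}

Equation \eqref{nd} can be read as a homogeneous linear equation for $u$ with bounded coefficients. Hence $u$ and $u'$ never vanish together, and $u>0$ inside $I$. If $|I|\ge1$, then $u'$ and $u''$ are bounded in terms of $\sup u$. In particular, translates of solutions have subsequences that converge in $C^2_{\rm loc}$. When an extreme value of $u$ is approached only at infinity, we evaluate \eqref{nd} at the extremum of such a limit.

\begin{lemma}\label{edge}
For every wave, $\lambda(u)=\lim_{x\to+\infty}(-u'/u)$ exists and is a positive root of $\lambda^2-c\lambda+1=0$. In particular, $c\ge2$.
\end{lemma}

\begin{proof}
The function $z=-u'/u$ solves a Riccati equation with bounded coefficients on $\R$. It is bounded, since otherwise it would blow up in one direction. As $x\to+\infty$, we have $z'=z^2-cz+1+o(1)$. So for large $x$, a level that is not a root can be crossed in only one direction. Hence $z$ converges, and its limit is a root. The limit is nonnegative because $u\to0$.
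\end{proof}

For a finite wave we put $\lambda(u)=\infty$.

\begin{lemma}\label{small}
Fix $c>0$, $\chi$, $g$ and $\Lambda\ge1$. There are $\eps\in(0,1)$ and $L_0\ge1$ with the following property. If $u\le\Lambda$ is a solution on $I\supset[x-L_0,x]$ and $u(x)\le\eps$, then $u'(x)<0$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_n$ on $I_n\supset[-n,0]$ with $u_n(0)\to0$ and $u_n'(0)\ge0$. Since $u_n\ge0$ and $u_n''$ is bounded, $u_n'(0)\to0$. By Gronwall's inequality, $w_n\to0$ locally uniformly, and hence so do $v_n$ and $v_n'$.

Along a subsequence, $u_n/(u_n(0)+u_n'(0))$ converges on $(-\infty,0]$ to a nontrivial solution $z\ge0$ of $z''+cz'+z=0$ with $z'(0)\ge0$. As $(e^{cx}z')'\le0$, we get $z'\ge0$, and then $z''\le0$. A nonnegative, nondecreasing, concave function on $(-\infty,0]$ is constant. So $z=0$, a contradiction.
\end{proof}

\subsection{Construction of a wave or a finite wave}

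\begin{proposition}\label{dich}
Let $c>0$, let $g$ be admissible, and let $\Lambda\ge1$ satisfy $\chi_+\Lambda^{m+\gamma}+g(\Lambda)\le0$. Then there is a wave or a finite wave for $g$ with speed $c$ and $u\le\Lambda$.
\end{proposition}

\begin{proof}
Take $\eps$ and $L_0$ from Lemma \ref{small}, and let $L>L_0$. For $(\phi,\eta)\in C([-L,L])\times[0,1]$, put $\bar\phi=\min\{\phi_+,\Lambda\}$ and $v=K*(\bar\phi^\gamma\mathbf 1_{[-L,L]})$. Let $u$ solve
\[
(u'+cu-\chi\bar\phi^mv')'=-g(\bar\phi),\qquad u(-L)=1,\quad u(L)=\eta,
\]
and let $\eta'$ be the point of $[0,1]$ nearest to $\eta+\eps-\phi(0)$. The map $(\phi,\eta)\mapsto(u,\eta')$ is continuous, and its range is bounded in $C^1\times[0,1]$. By Schauder's theorem it has a fixed point $(u,\eta)$.

Where $u<0$, we have $u''+cu'=0$. Where $u>\Lambda$, we have
\[
u''+cu'=\chi\Lambda^m(v-\Lambda^\gamma)-g(\Lambda)\ge0 .
\]
By the maximum principle, both sets are empty. So $u$ is a solution on $[-L,L]$.

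The condition $\eta'=\eta$ leaves three cases: $u(0)=\eps$; or $u(0)>\eps$ and $u(L)=0$; or $u(0)<\eps$ and $u(L)=1$. Lemma \ref{small} excludes the last case. So there is $\xi_L\in[0,L)$ with $u(\xi_L)=\eps$, and either $\xi_L=0$ or $u(L)=0$. By the same lemma, $u$ decreases on $[\xi_L,L]$, and $u\ge\eps$ on $[-L+L_0,\xi_L]$.

Translate $\xi_L$ to $0$ and let $L\to\infty$ along a sequence with $L-\xi_L\to\ell\in(0,\infty]$. If $\ell<\infty$, the limit is a finite wave. If $\ell=\infty$, the limit is nonincreasing on $[0,\infty)$ and tends to a zero of $f$ in $[0,\eps]$. It is therefore a wave.
\end{proof}

\section{Waves with negative sensitivity and proof of Theorem \ref{T1}}

In this section $k=-\chi>0$ and $g=f$.

\subsection{Monotonicity and behavior at $-\infty$}

\begin{lemma}\label{mono}
Every wave or finite wave satisfies $u(-\infty)=1$, $u'<0$ and $v'<0$.
\end{lemma}

\begin{proof}
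At the supremum of $u$ we have $v\le w$. So \eqref{nd} gives $f(\sup u)\ge0$, that is, $u\le1$. Let $\underline u=\liminf_{x\to-\infty}u$. A limit of translates has the global minimum $\underline u$, and $v\ge w$ there. Thus $f(\underline u)\le0$, and $u(-\infty)=1$.

Suppose that $\sigma=\sup_{x\le y}(w(y)-w(x))>0$. The supremum is attained at some $x<y<\ell$. Here $x$ is a local minimum of $u$ and $y$ is a local maximum. By \eqref{nd},
\[
(v-w)(x)\le-\frac{f(u(x))}{ku(x)^m}<-\frac{f(u(y))}{ku(y)^m}\le(v-w)(y),
\]
because $f(s)/s^m$ is strictly decreasing on $(0,1]$. Hence $v(y)-v(x)>\sigma$. This is impossible, since $v=K*w$ and $w(\cdot+y-x)-w\le\sigma$.

So $u'\le0$, and $v'=K*w'<0$. If $u'(x)=0$, then $u''(x)=0$, and differentiating \eqref{nd} gives $u'''(x)=-ku^mv'>0$. This contradicts $u'\le0$.
\end{proof}

For a decreasing profile, define
\[
a=P-w=\int_{-\infty}^xe^{y-x}|w'|\,dy>0,\qquad b=w-R=\int_x^\ell e^{x-y}|w'|\,dy\in(0,w).
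\]
Then $-v'=(a+b)/2$ and $v-w=(a-b)/2$. We also regard these quantities as functions of the level $s=u(x)\in(0,1)$.

Linearizing \eqref{tw} at $(1,1)$ gives the characteristic equation
\begin{equation}\label{char}
(\mu^2+c\mu-\alpha)(\mu^2-1)+\chi\gamma\mu^2=0 .
\end{equation}
For $\chi<0$, the left side is positive at $0$ and $\pm\infty$, and negative at $\pm1$. So there are four simple real roots, and the positive ones satisfy $\mu_1<1<\mu_2$. The equation is affine in $c$, so $c\mapsto\mu_1(c)$ is injective. On the eigenmode with exponent $\mu$, we have, to first order,
\[
b=\beta(\mu)(1-u),\qquad \beta(\mu)=\frac{\gamma\mu}{1-\mu}.
\]

We use the following form of Levinson's theorem \cite[Chapter 3]{CL}. Let $A$ have simple nonzero real eigenvalues, and let $B$ be integrable near $-\infty$. If a nontrivial solution of $X'=(A+B(x))X$ tends to $0$ at $-\infty$, then $X=e^{\mu x}(\xi+o(1))$ for an eigenpair $(\mu,\xi)$ of $A$ with $\mu>0$.

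\begin{lemma}\label{back}
\begin{itemize}
\item[(1)] Every wave or finite wave satisfies $u'/(u-1)\to\mu_1(c)$ at $-\infty$. In particular, every wave belongs to $\mathcal P$.
\item[(2)] If two waves with the same speed are not translates of each other, then $b_1(s)\ne b_2(s)$ for all $s$ near $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The equilibrium is hyperbolic, so $X=(u-1,u',v-1,v')$ tends to $0$ exponentially, and Levinson's theorem applies to $X$. Since $b>0>\beta(\mu_2)$, the exponent is $\mu_1$. This proves (1).

For (2), translate the two waves so that $1-u_i\sim e^{\mu_1x}$. Levinson's theorem applies to $X_1-X_2\not\equiv0$, and now the exponent must be $\mu_2$. So for $x\ll0$ we have $u_1(x)\ne u_2(x)$ and
\[
b_1(x)-b_2(x)=-(\beta(\mu_2)+o(1))(u_1(x)-u_2(x)).
\]
Also, $b'=b+w'$ gives $db_2/ds\to-\beta(\mu_1)$ as $s\to1$. At the level $s=u_1(x)$ we obtain
\[
b_1(s)-b_2(s)=(\beta(\mu_1)-\beta(\mu_2)+o(1))(u_1(x)-u_2(x))\ne0 .\qedhere
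\]
\end{proof}

\subsection{A comparison lemma}

Let $\phi$ be an element of $\mathcal P$ or a finite wave. As functions of the level $s$, define
\[
p=-\phi',\qquad J=p+\tfrac k2s^m(a+b),\qquad N=ab,\qquad Z=f\log b-J .
\]
Then $\mathcal C[\phi]=J_s+f/p$. For waves and finite waves, $\mathcal C[\phi]\equiv c$.

Let a dot denote differentiation in $t=1-s$, and write $w_s=\gamma s^{\gamma-1}$. We have $\dot a=w_s-a/p$, $\dot b=b/p-w_s$ and $\dot J=f/p-\mathcal C[\phi]$. The terms containing $1/p$ cancel in $\dot Z$ and in $\dot N$, which gives
\begin{equation}\label{coop}
\begin{cases}
\dot Z=\mathcal C[\phi]-f_s\log b-fw_s/b,\\[2pt]
\dot b=b/p-w_s,\qquad\text{where}\quad p=f\log b-Z-\frac k2s^m(b+N/b),\\[2pt]
\dot N=w_s(b-N/b).
\end{cases}
\end{equation}

We record the behavior at the two ends. As $x\to-\infty$,
\[
\frac{b(x)}{1-\phi(x)}=\int_0^\infty e^{-r}\frac{|w'(x+r)|}{1-\phi(x)}\,dr\ \longrightarrow\
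\begin{cases}\beta(\mu(\phi))&\text{if }\mu(\phi)<1,\\ \infty&\text{if }\mu(\phi)\ge1,\end{cases}
\]
by dominated convergence and Fatou's lemma, respectively. In particular, $Z\to0$ and $N\to0$ as $s\to1$. As $s\to0$,
\[
\frac bw=1-\frac Rw\ \longrightarrow\ 1-\frac1{1+\gamma\lambda(\phi)}>0 .
\]
Hence, as $s\to0$, we have $Z\to0$ if $\phi\in\mathcal P$, and $Z\to\phi'(\ell)<0$ if $\phi$ is a finite wave.

\begin{lemma}\label{comp}
Let $\phi_1$ be a wave or a finite wave with speed $c$, and let $\phi_2\in\mathcal P$ satisfy $\mathcal C[\phi_2]\le c$. Assume that $b_1(s)\ne b_2(s)$ for all $s$ near $1$, which holds in particular if $\mu(\phi_2)\ne\mu_1(c)$. Then $b_1<b_2$ near $s=1$, and $\lambda(\phi_1)\le\lambda(\phi_2)$. In particular, $\phi_1$ is not a finite wave.
\end{lemma}

\begin{proof}
Put $\tilde Z=Z_1-Z_2$, $\tilde b=b_1-b_2$ and $\tilde N=N_1-N_2$, as functions of $t\in(0,1)$. By \eqref{coop},
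\[
\dot{\tilde Z}=A_1\tilde b+(c-\mathcal C[\phi_2]),\qquad
\dot{\tilde b}=A_0\tilde b+A_2\tilde Z+A_3\tilde N,\qquad
\dot{\tilde N}=A_4\tilde b-A_5\tilde N .
\]
The coefficients are continuous, and
\[
A_2=\frac{b_2}{p_1p_2},\qquad A_3=\frac{ks^mA_2}{2b_1},\qquad A_4=w_s\Big(1+\frac{N_2}{b_1b_2}\Big),\qquad A_5=\frac{w_s}{b_1}
\]
are positive. The coefficient $A_1$ is the average of $(fw_s/b-f_s)/b$ over $b$ between $b_1$ and $b_2$. It is positive too, because $b<s^\gamma$ gives $fw_s/b>\gamma f/s>f_s$.

Therefore the cone $\{\tilde Z,\tilde b,\tilde N\ge0\}$ is forward invariant, and $\tilde Z$ is nondecreasing wherever $\tilde b\ge0$. At the ends,
\[
\tilde Z(0^+)=\tilde N(0^+)=0,\qquad \tilde Z(1^-)\le0 .
\]
Since $A_5>0$, the function $\tilde N$ has the same sign as $\tilde b$ near $t=0$.

If $\tilde b>0$ near $t=0$, then $\tilde Z>0$ and $\tilde N>0$ there. The solution stays in the cone, so $\tilde Z(1^-)>0$, a contradiction. Hence $\tilde b<0$ and $\tilde N<0$ near $t=0$.

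Now suppose that $\lambda(\phi_1)>\lambda(\phi_2)$. Then $\tilde b>0$ near $t=1$. Let $t_0$ be the first zero of $\tilde N$, with $t_0=1$ if there is none. If $t_0<1$, then $\dot{\tilde N}(t_0)\ge0$, so $\tilde b(t_0)\ge0$.

In either case, let $t_1\in(0,t_0]$ be the left endpoint of the maximal interval ending at $t_0$ on which $\tilde b\ge0$. At $t_1$ we have $\tilde b=0$, $\dot{\tilde b}\ge0$ and $\tilde N\le0$. Hence $\tilde Z(t_1)\ge0$. If $t_0<1$, the solution therefore lies in the cone from $t_0$ on. So in both cases $\tilde b\ge0$ on $[t_1,1)$, with strict inequality near $1$. This again gives $\tilde Z(1^-)>0$, a contradiction.
\end{proof}

\subsection{Existence, uniqueness, and proof of Theorem \ref{T1}(1),(2)}

Every wave belongs to $\mathcal P$, so its speed is at least $c^*$.

Conversely, let $\phi\in\mathcal P$, and let $c>0$ satisfy $c\ge\sup\mathcal C[\phi]$. Apart from at most one value of $c$, we have $\mu_1(c)\ne\mu(\phi)$. Proposition \ref{dich} with $\Lambda=1$ and Lemma \ref{comp} then give a wave with speed $c$. So the wave speeds are dense in $(\max\{c^*,0\},\infty)$, and $c^*\ge2$ by Lemma \ref{edge}.

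The set of speeds is also closed. Indeed, waves with speeds $c_n\to c$, normalized by $u_n(0)=1/2$, subconverge to a nonincreasing solution. Its limits at $\pm\infty$ are zeros of $f$, so it is a front. This proves (1).

Suppose that two waves with the same speed are not translates. By Lemma \ref{back}(2), we can label them so that $b_1>b_2$ near $s=1$. This contradicts Lemma \ref{comp}, and uniqueness follows. Monotonicity is Lemma \ref{mono}.

Finally, let $u$ have speed $c>c^*$. Lemma \ref{comp}, with $\phi_2$ the wave of speed $c^*$, gives $\lambda(u)\le1/\kappa(c^*)<1/\kappa(c)$. So $\lambda(u)=\kappa(c)$ by Lemma \ref{edge}. \qed

\subsection{The minimal speed and proof of Theorem \ref{T1}(3)}

Let $p\in C^1([0,1])$ be positive in $(0,1)$, with $p(0)=p(1)=0$ and $p_s(0)>0>p_s(1)$. Such a function defines an element of $\mathcal P$ through $\phi'=-p(\phi)$.

\medskip\noindent\textbf{Step 1.} \emph{Weak repulsion.}
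Take $p=f(s)/(1+z)$ with $z=\sqrt s/4$. Then
\[
p_s+\frac fp=1+z+\frac{1-(1+\alpha)s^\alpha}{1+z}-\frac{(1-s^\alpha)z}{2(1+z)^2}
\le2-\frac{z(1-2z(1+z))}{2(1+z)^2}\le2-\frac{3\sqrt s}{100}.
\]
We have $\frac45s(1-s)\le p\le s$. So for $y\le x$,
\[
w(y)\le\phi(y)^{1/2}\le\phi(x)^{1/2}e^{(x-y)/2},
\]
and hence $P\le2\sqrt s$. It follows that $|v'|\le P/2\le\sqrt s$, and that
\[
a\le\min\{2\sqrt s,\gamma(1-s)\}\le(2+\gamma)(1-s)\sqrt s .
\]
The chemotactic part of $\mathcal C[\phi]$ is therefore
\[
k\Big(ms^{m-1}|v'|+\frac{s^m(a-b)}{2p}\Big)\le k\Big(m+\frac58(2+\gamma)\Big)\sqrt s\le2k(m+\gamma)\sqrt s .
\]
Thus $c^*\le2+\big(2k(m+\gamma)-\frac3{100}\big)_+$. This proves the first two assertions.

\medskip
For the limit we use classical phase plane facts \cite{AW,HaRo}. The problem
\begin{equation}\label{j}
j_s=c-Df/j,\qquad j>0\ \text{ in }(0,1),\qquad j(0)=j(1)=0
\end{equation}
is solvable if and only if $c\ge c_\infty$. The solution is $C^1$ up to $s=1$, with $j_s(1)<0$. If $c>c_\infty$, then $j(s)=o(s)$ as $s\to0$.

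\medskip\noindent\textbf{Step 2.} \emph{Upper bound as $k\to\infty$.}
Let $j$ solve \eqref{j} with $c>c_\infty$, and let $\eps>0$. Choose a small $s_0$ with $j_s(s_0)\ge0$. Put $p=j/D$ on $[s_0,1]$, and extend $p$ linearly to $[0,s_0]$ with $p(0)=0$.

On $[s_0,1]$ we have $(Dp)_s+f/p=c$. On $[0,s_0]$ we have $f/p\le c/(1-s_0^\alpha)$ and $(Dp)_s\le(m+\gamma)j(s_0)/s_0$. Taking $s_0$ small and rounding the corner, we get a function $p$ of the above type with $(Dp)_s+f/p\le c+\eps$.

Let $\phi_y=-p(\phi)$ and $\phi_k(x)=\phi(x/\sqrt k)$. In the variable $y=x/\sqrt k$,
\[
\frac{\mathcal C[\phi_k]}{\sqrt k}=\frac{k^{-1}\phi_{yy}+(\phi^mv_y)_y+f(\phi)}{p(\phi)},\qquad v=\sqrt k\,K(\sqrt k\,\cdot)*w .
\]
The ratios $w_y/p=-w_s$ and $w_{yy}/p=(pw_s)_s$ are bounded and uniformly continuous in $y$. The function $\log p(\phi)$ is Lipschitz in $y$. Hence $(v-w)_y/p$ and $(v-w)_{yy}/p$ tend to $0$ uniformly as $k\to\infty$. So $\mathcal C[\phi_k]/\sqrt k\to(Dp)_s+f/p$ uniformly, and $\limsup c^*/\sqrt k\le c_\infty$.

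\medskip\noindent\textbf{Step 3.} \emph{Lower bound.}
Consider the waves with speed $c^*$ along a sequence $k\to\infty$ with $c^*/\sqrt k\to\bar c$. We have $J_s=c^*-f/p$, $J(0)=J(1)=0$ and $J/p=1+ks^mv_s$. Therefore
\[
\tfrac12J(s)^2=\int_0^s(c^*J-f)\,d\tau-k\int_0^s\tau^mf(\tau)\,dv(\tau).
\]
For each $s>0$,
\[
|v-s^\gamma|\le|v'|\le\frac{J}{ks^m}\le\frac{c^*s^{1-m}}k\to0 .
\]
Since $J-c^*s$ is monotone and $0\le J\le c^*s$, a subsequence of $J/\sqrt k$ converges pointwise to some $j\ge0$. We obtain
\[
\tfrac12j(s)^2=\int_0^s(\bar cj-Df)\,d\tau,\qquad j(1)=0 .
\]
So $j^2\in C^1$. It cannot vanish in $(0,1)$, because its derivative would be negative there. Thus $j$ solves \eqref{j} with speed $\bar c$, and $\bar c\ge c_\infty$. \qed

\section{Waves with positive sensitivity and proof of Theorem \ref{T2}}

In this section $\chi>0$, $c\ge2$, and $g$ is admissible. We put
\[
M=\chi u^m,\qquad Y=u'-Mq,\qquad F=Y+cu .
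\]
Then \eqref{nd} reads
\begin{equation}\label{sys}
u'=Y+Mq,\qquad F'=-g(u)\ge u^{1+\alpha}-u .
\end{equation}

\subsection{Nonexistence of steep waves}

\begin{lemma}\label{steep}
There is no finite wave, and no wave with $\lambda(u)>1$.
\end{lemma}

\begin{proof}
Suppose that $u$ is such a solution. We follow it from right to left.

\medskip\noindent\textbf{Step 1.} \emph{The right flank.}
Near $\ell$ we have $q<0$ and $F<u$. For a finite wave, this follows from $R(\ell)=0$ and $F(\ell)=u'(\ell)<0$. For a wave with $\lambda>1$, it follows from $R<w=o(e^{-x})$, $\liminf e^xP>0$ and $F/u\to c-\lambda=1/\lambda$.

Let $(x_1,\ell)$ be the maximal interval on which $q<0$. At a point of this interval where $F=u$, we have $u'<(1-c)u\le-u$, so $(F-u)'>0$. Hence $F<u$ on the whole interval, and there
\begin{equation}\label{right}
Y\le-u,\qquad u'\le-u,\qquad R\le w/(1+\gamma).
\end{equation}
Since $u$ is bounded, $x_1$ is finite. Put $u_1=u(x_1)$ and $P_1=P(x_1)=R(x_1)$.

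For $0<s\le u_1$, let $\hat P(s),\hat R(s),\hat Y(s),\hat q(s),\hat p(s)$ be the values of $P,R,|Y|,|q|,|u'|$ at the point of $[x_1,\ell)$ where $u=s$. Then
\[
\hat p=\hat Y+M\hat q,\qquad \hat Y\ge s,\qquad \hat P-\hat R=2\hat q,\qquad \hat R_s=\frac{w-\hat R}{\hat p},\qquad(\hat P\hat R)_s=\frac{2w\hat q}{\hat p}.
\]
Set $\hat R(s)=P_1$ for $s\ge u_1$. Then $\hat R(s)\le s^\gamma/(1+\gamma)$ for all $s>0$.

\medskip\noindent\textbf{Step 2.} \emph{Comparison of the two flanks.}
Let $x_2=\sup\{x<x_1:Y(x)\ge u(x)\}\ge-\infty$. We claim that $P<\hat R(u)$ on $(x_2,x_1)$.

First suppose that $P\le\hat R(u)$ on some interval $[x,x_1]$. Then $P\le w/2$ there, so $P'>0$, and
\begin{equation}\label{ratio}
(\log(R/P))'=2-w/R-w/P
\end{equation}
is negative. Since $R=P$ at $x_1$, this gives $q>0$ on $[x,x_1)$.

The claim holds just to the left of $x_1$, where $u>u_1$ and $P<P_1$. Suppose that $x^*\in(x_2,x_1)$ is the largest point where it fails. Then $\hat R(u(x^*))=P(x^*)<P_1$, so $u(x^*)<u_1$. At $x^*$,
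\[
0\ge(P-\hat R(u))'=(w-P)(1-u'/\hat p),
\]
and hence $Y+Mq\ge\hat Y+M\hat q$. Since $Y<u\le\hat Y$, we get $q>\hat q$, and so $R>\hat P$. Thus
\[
E=PR-\hat P(u)\hat R(u)
\]
is positive at $x^*$.

Now move to the right of $x^*$. As long as $u<u_1$ and $E>0$, the inequality $P\le\hat R$ gives $R>\hat P$ and $q>\hat q$. Therefore
\[
E'=\frac{2w}{\hat p}(q\hat p-\hat qu')=\frac{2w}{\hat p}(q\hat Y-\hat qY)>0 .
\]
So $E>0$ at the first point of $(x^*,x_1]$ where $u=u_1$. This means that $PR>P_1^2$ at that point. But by \eqref{PR}, $PR$ increases on $[x^*,x_1]$ to the value $P_1^2$. This contradiction proves the claim.

Consequently $P'\ge\gamma P$ on $(x_2,x_1]$. Since $\liminf_{x\to-\infty}P>0$, the point $x_2$ is finite, and
\begin{equation}\label{left}
P\le w/(1+\gamma)\ \text{ on }[x_2,x_1],\qquad q>0\ \text{ on }[x_2,x_1).
\end{equation}
We write $u_2,w_2,P_2$ for the values at $x_2$. Note that $F(x_2)=(c+1)u_2$.

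\medskip\noindent\textbf{Step 3.} \emph{A lower bound for $\sigma=q/P$ at $x_2$.}
Let $\bar x\in(x_2,x_1)$ be the largest zero of $Y$, and put $\bar u=u(\bar x)$. Then $\bar u\le1$. Otherwise $F$ would increase from the value $c\bar u>c$ until $u$ first returns to $1$, and $Y$ would be positive there.

Let $x_0=\sup\{x<x_2:q(x)=0\}\ge-\infty$. Wherever $q>0$, $Y\ge0$ and $u\le1$, we have $u'>0$ and $Y'=-g(u)-cu'<0$. These conditions therefore persist to the left of $\bar x$, and
\begin{equation}\label{tail}
Y>0,\qquad u'>Y,\qquad F'\le0\qquad\text{on }(x_0,\bar x).
\end{equation}

We have $u\ge-F'$ everywhere, $u\ge u_2$ on $[x_2,\bar x]$, and $u\ge F/c$ on $[\bar x,\ell)$. Also $F(\ell^-)\le0$. With $\theta=\bar u/u_2\ge1$, this gives
\[
\int_{x_2}^\ell w\ \ge\ u_2^{\gamma-1}\big(F(x_2)-F(\bar x)\big)+\frac{F(\bar x)^\gamma}{\gamma c^{\gamma-1}}
=w_2\Big(c+1-c\theta+\frac{c\theta^\gamma}\gamma\Big)\ge w_2\Big(1+\frac2\gamma\Big).
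\]
On the other hand, \eqref{right} and \eqref{left} give $P'\ge\frac\gamma{1+\gamma}w$ on $[x_2,x_1]$ and $-R'\ge\frac\gamma{1+\gamma}w$ on $[x_1,\ell)$. So
\[
2P_1-P_2\ge\frac{\gamma+2}{1+\gamma}\,w_2\ge(\gamma+2)P_2 .
\]
A direct computation gives
\begin{equation}\label{sigma}
\sigma'=(1-w/P)+\sigma(2-w/P).
\end{equation}
Thus $\sigma'\le-P'/P$ on $[x_2,x_1]$. As $\sigma(x_1)=0$, we conclude that
\begin{equation}\label{sig2}
\sigma(x_2)\ge\log\frac{P_1}{P_2}\ge\log\frac{\gamma+3}2\ge\log2 .
\end{equation}

\medskip\noindent\textbf{Step 4.} \emph{The contradiction.}
Let $\zeta=Y/u=F/u-c$, so that $\zeta(x_2)=1$. By \eqref{tail}, $\zeta'\le-\zeta(\zeta+2)$ on $(x_0,x_2]$. Equivalently,
\[
(1+2/\zeta)'\ge2(1+2/\zeta).
\]
Hence $x_0$ is finite and $1+2/\zeta\ge e^{2(x-x_0)}$. In particular, $e^{x_2-x_0}\le\sqrt3$. By \eqref{ratio}, we also have $1+2\sigma=R/P\le e^{2(x-x_0)}$. Therefore
\begin{equation}\label{prod}
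\sigma\zeta\le1\qquad\text{on }[x_0,x_2].
\end{equation}
Evaluating at $x_2$ and using \eqref{sig2}, we find $\gamma\le2e-3<3$.

At $x_0$ we have $q'\ge0$, so $w\le v=P$. Let $x_3$ be the largest point of $[x_0,x_2)$ where $w=P$. On $[x_3,x_2]$ we have $w\ge P$, so $P'\ge0$, and $\sigma'\le\sigma$ by \eqref{sigma}. Thus
\[
\sigma(x_3)\ge\frac{\log2}{\sqrt3}>\frac25,\qquad w(x_3)=P(x_3)\le P_2\le\frac{w_2}{1+\gamma}.
\]
It follows that $u_2/u(x_3)\ge(1+\gamma)^{1/\gamma}\ge4^{1/3}>3/2$. Since $F(x_3)\ge F(x_2)$,
\[
\zeta(x_3)>\tfrac32(c+1)-c\ge\tfrac52 .
\]
So $\sigma\zeta>1$ at $x_3$, which contradicts \eqref{prod}.
\end{proof}

\subsection{An a priori bound and proof of Theorem \ref{T2}(1)}

\begin{lemma}\label{bound}
Assume that $\nu=1+\alpha-\frac12(m+\gamma-1)>0$. There is $S=S(c,\chi,m,\alpha,\gamma)\ge1$ such that $u\le S$ for every admissible $g$ and every solution $u$ on $\R$.
\end{lemma}

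\begin{proof}
Below, $C$ depends only on $c,\chi,m,\alpha,\gamma$. Put $\eps=1/(2\gamma)$ and $H(y)=1+\int_{y-1}^{y+1}u^{1+\alpha}$.

\medskip\noindent\textbf{Step 1.} We show that for every $x_0\in\R$,
\begin{equation}\label{loc}
u(x_0)\le C\sup_{y\in\R}e^{-\eps|y-x_0|}H(y)^{1/\nu}.
\end{equation}
Let $y$ maximize $u(x)e^{-\eps|x-x_0|}$, and put $h=u(y)$. It suffices to prove that $h^\nu\le CH(y)$ when $h\ge1$. We have $u(x)\le he^{\eps|x-y|}$ on $\R$. Hence $|u'(y)|\le h$, and on $[y-1,y+1]$ we have $u\le Ch$ and $|q'|=|v-w|\le Ch^\gamma$.

Let $r=h^{-(m+\gamma-1)/2}\le1$. Choose the sign so that $\pm q(y)\le0$, and set $z(t)=u(y\pm rt)/h$ for $0\le t\le1$. Along this segment, $\pm q\le Ch^\gamma r$. By \eqref{nd},
\[
z''+Bz'\ge-C,\qquad B=\pm r(c-\chi mu^{m-1}q)\ge-C .
\]
Since $z(0)=1$ and $z'(0)\ge-1$, an integrating factor gives $z'\ge-C$. So $z\ge1/2$ on $[0,1/C]$, and $H(y)\ge h^{1+\alpha}r/C=h^\nu/C$.

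\medskip\noindent\textbf{Step 2.} Let $\mathcal F=\sup|F|<\infty$. By \eqref{sys}, $F'\ge\frac12u^{1+\alpha}-1$. Hence $H\le C(1+\mathcal F)$, and by \eqref{loc} it suffices to bound $\mathcal F$.

Assume that $\mathcal F$ is large, and put $T=(\log\mathcal F)^2$. Choose $x^*$ with $|F(x^*)|\ge\mathcal F-1$. Let $I=[x^*,x^*+2T]$ if $F(x^*)>0$, and $I=[x^*-2T,x^*]$ otherwise. Since $F'\ge-1$, we have $|F|\ge\mathcal F-1-2T$ on $I$. The increment of $F$ across $I$ is at most $1$, so $\int_Iu^{1+\alpha}\le CT$.

Let $\xi$ be the midpoint of $I$. By \eqref{loc}, $u\le C\mathcal F^{1/\nu}$ everywhere, and
\[
u\le CT^{1/\nu}+Ce^{-\eps T/2}\mathcal F^{1/\nu}\le CT^{1/\nu}\qquad\text{on }[\xi-T/2,\xi+T/2].
\]
Therefore $|q|\le v\le CT^{\gamma/\nu}$ on $[\xi,\xi+1]$. Integrating $F=u'+cu-\chi u^mq$ over this interval gives
\[
\mathcal F-1-2T\le CT^{(m+\gamma)/\nu}.
\]
Thus $\mathcal F\le C$.
\end{proof}

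\begin{proof}[Proof of Theorem \ref{T2}(1)]
The condition $c\ge2$ is necessary by Lemma \ref{edge}. Conversely, $m+\gamma<2\alpha+3$ means that $\nu>0$. Let $g(s)=f(s)-(s-S)_+^{m+\gamma+1}$. Proposition \ref{dich} applies with $\Lambda$ large, and by Lemma \ref{steep} it gives a wave for $g$. By Lemma \ref{bound}, this wave satisfies $u\le S$. It therefore solves \eqref{tw}.
\end{proof}

\subsection{Behavior at $-\infty$ and proof of Theorem \ref{T2}(2)--(4)}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Let $\varphi(s)=\int_1^s(\gamma\tau^{\gamma-1-m}+\tau^{-2m})\,d\tau$. We first check that
\begin{equation}\label{phi}
-\varphi(s)f(s)\ge(s^\gamma-1)^2\qquad\text{for all }s>0 .
\end{equation}
For $s\ge1$, we have $\varphi\ge s^{-m}(s^\gamma-1)$ and $-f\ge s^{m+\gamma}-s\ge s^m(s^\gamma-1)$. For $s\le1$, we have $f\ge s(1-s^\gamma)$ and
\[
-\varphi\ge\int_s^1\big((\gamma-1)\tau^{\gamma-2}+\tau^{-2}\big)\,d\tau=\frac{1-s^\gamma}s .
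\]
This proves \eqref{phi}. Along a wave, define
\[
\mathcal E=\varphi(u)Y+c\int_1^u\varphi(s)\,ds+\chi q(w+v-2).
\]
Using $Y'=-cu'-f(u)$ and $q'=v-w$, we find
\[
\mathcal E'=\big[\varphi'(u)u'^2-\chi u^{-m}u'q+\chi q^2\big]+\big[-\varphi(u)f(u)-\chi(w-1)^2\big]+\chi(v-1)^2 .
\]
Both brackets are nonnegative, because $\varphi'\ge u^{-2m}$ and $\chi\le1$. Since $\mathcal E$ is bounded near $-\infty$, the function $(v-1)^2$ is integrable there. As $v'$, $v''$ and $v'''$ are bounded, $v\to1$ and $v''\to0$. Hence $u(-\infty)=1$. Existence follows from part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(3)]
Here $C$ depends only on $m,\alpha,\gamma$. Take
\[
g(s)=f(s)-3^{m+\gamma}\chi(s-2)_+,\qquad\Lambda=3 .
\]
Proposition \ref{dich} and Lemma \ref{steep} give a wave $u\le3$ for $g$. If $C_0$ is large, the coefficient of $u'$ in \eqref{nd} is at least $c/2$. The right side of \eqref{nd} is at most $C(1+\chi)$ in modulus. Hence $|u'|\le C(1+\chi)/c$, and
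\[
\chi|v-w|\le\chi\sup|w'|\le C/C_0 .
\]
At the supremum of $u$, \eqref{nd} gives $g(\sup u)\ge-C/C_0$. So $u\le2$ if $C_0$ is large, and $u$ solves \eqref{tw}.

Let $d=\limsup_{x\to-\infty}|u-1|$. Near $-\infty$, the right side of \eqref{nd} is at most $C(1+\chi)d+o(1)$ in modulus. The same estimates then give $\limsup_{x\to-\infty}\chi|v-w|\le Cd/C_0$. A limit of translates has the maximum $1+d$ or the positive minimum $1-d$. At that point, \eqref{nd} gives
\[
d\le|1-u^\alpha|\le\chi u^{m-1}|v-w|\le Cd/C_0 .
\]
So $d=0$ if $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(4)]
The decay rate follows from Lemmas \ref{edge} and \ref{steep}.

Suppose that $u-1$ does not change sign near $-\infty$. Then $F$ is monotone and bounded there. So $f(u)$ is integrable, and $u(-\infty)=1$.

For $c>0$ and real $\chi$, equation \eqref{char} has no root on the imaginary axis. By continuation from $\chi<0$, exactly two roots have positive real part. Neither of them is real, because for $\mu>0$,
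\[
(\mu^2+c\mu-\alpha)(1-\mu^2)\le\max\Big\{\alpha,1+\frac{c^2}{4\alpha}\Big\}\mu^2<\chi\gamma\mu^2 .
\]
Thus $(1,1)$ is a focus on its two-dimensional unstable manifold, on which $(u-1,u')$ are local coordinates. So $u-1$ changes sign infinitely often, a contradiction.
\end{proof}

\section{Nonexistence of fronts and proof of Theorem \ref{T3}}

We show that a solution leaving $(1,1)$ stays forever in a small neighborhood of $(1,1)$. By Lemma \ref{edge}, it suffices to consider $c\in[2,\bar c]$. All estimates below are uniform in such $c$.

Write $\alpha=4\delta^{-4}$ and $\rho=1-1/\chi>0$. Then
\[
\chi\gamma=\alpha+1+5\delta^{-2},\qquad m=\rho\alpha(1+O(\delta^2)).
\]
In particular, $m,\gamma\ge1$ for small $\delta$.

\medskip\noindent\textbf{Step 1.} \emph{Rescaling.}
Since $m+\gamma=1+\alpha$, the first equation in \eqref{tw} is
\[
u''+cu'-\chi mu^{m-1}u'v'-\chi u^m(v-1)+h(u)=0,\qquad h(u)=u-\chi u^m+(\chi-1)u^{1+\alpha}.
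\]
We have $h(1)=0$, $h'(1)=\chi\gamma-\alpha=5\delta^{-2}+1$, and
\[
h''(1)=(\chi-1)\alpha(\alpha+1)-\chi m(m-1)=\rho\alpha^2(1+O(\delta^2)).
\]
Also $h'''=O(\alpha^3)$ for $|u-1|\le1/\alpha$. Set
\[
x=\delta y,\qquad u=1+\frac{\delta^7}{8\rho}U(y),\qquad v=1+\frac{\gamma\delta^9}{8\rho}\Psi(y).
\]
From now on, primes denote derivatives in $y$. For bounded $(U,U',\Psi,\Psi')$ we have $\alpha(u-1)=O(\delta^3)$. Taylor expansion then turns \eqref{tw} into
\begin{equation}\label{resc}
U''+5U-4\Psi=\delta G+O(\delta^2),\qquad\Psi''+U=O(\delta^2),
\end{equation}
where $G=-cU'+2U'\Psi'-U^2$.

\medskip\noindent\textbf{Step 2.} \emph{Averaging.}
Put $\Psi_1=(4\Psi-U)/3$ and $\Psi_2=(U-\Psi)/3$, so that $\Psi=\Psi_1+\Psi_2$ and $U=\Psi_1+4\Psi_2$. By \eqref{resc},
\[
\Psi_1''+\Psi_1=-\tfrac13\delta G+O(\delta^2),\qquad\Psi_2''+4\Psi_2=\tfrac13\delta G+O(\delta^2).
\]
The amplitudes $A_n=\frac12(\Psi_n-\frac in\Psi_n')e^{-iny}$, $n=1,2$, satisfy
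\begin{equation}\label{amp}
A_1'=\frac{i\delta}6e^{-iy}G+O(\delta^2),\qquad A_2'=-\frac{i\delta}{12}e^{-2iy}G+O(\delta^2).
\end{equation}
Here $G$ is evaluated at
\begin{gather*}
U=2\operatorname{Re}(A_1e^{iy}+4A_2e^{2iy}),\qquad U'=2\operatorname{Re}(iA_1e^{iy}+8iA_2e^{2iy}),\\
\Psi'=2\operatorname{Re}(iA_1e^{iy}+2iA_2e^{2iy}).
\end{gather*}
The coefficients of $e^{iy}$ and $e^{2iy}$ in $G$ are $-icA_1+12\bar A_1A_2$ and $-8icA_2-3A_1^2$, respectively. So the average of \eqref{amp} over $y$ is
\[
A_1'=\delta\Big(\frac c6A_1+2i\bar A_1A_2\Big),\qquad A_2'=\delta\Big(-\frac{2c}3A_2+\frac i4A_1^2\Big).
\]
In the variables $\tau=c\delta y/6$, $A=\sqrt{18}\,A_1/c$ and $B=-12iA_2/c$, this becomes
\begin{equation}\label{av}
\dot A=A-\bar AB,\qquad\dot B=-4B+A^2 .
\end{equation}
We use the periodic averaging theorem \cite[Chapter 2]{SVM}. It states that solutions of \eqref{amp} and \eqref{av} with the same data stay $O(\delta)$ apart on $\tau$-intervals of fixed length, provided that the averaged solution remains in a fixed ball. The bound is uniform in the initial time.

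\medskip\noindent\textbf{Step 3.} \emph{The averaged system is dissipative.}
Let $|(A,B)|$ denote the Euclidean norm on $\mathbb C^2$. We claim that a solution of \eqref{av} with norm at most $6$ at $\tau=0$ has norm at most $9$ for $\tau\ge0$, and at most $5$ at $\tau=3$.

This is clear if $A\equiv0$. Otherwise $A$ never vanishes. Put $W=|A|^2$ and $\xi+i\eta=B\bar A/A$. Then
\[
\dot W=2(1-\xi)W,\qquad\dot\xi=-4\xi+W-2\eta^2,\qquad\dot\eta=-4\eta+2\xi\eta .
\]
The function $\mathcal V=W+(\xi-\frac32)^2+\eta^2$ satisfies
\[
\dot{\mathcal V}=-W-8\xi(\xi-\tfrac32)-2\eta^2\le9-\mathcal V .
\]
Hence $\mathcal V(\tau)\le9+\big((\frac{15}2)^2-9\big)e^{-\tau}$. Since $\sqrt{\mathcal V}$ and $|(A,B)|$ differ by at most $3/2$, the claim follows.

\medskip\noindent\textbf{Step 4.} \emph{Conclusion.}
Let $\delta$ be small. By Steps 2 and 3, an exact solution with $|(A,B)|\le6$ at some $\tau_0$ satisfies $|(A,B)|\le10$ on $[\tau_0,\tau_0+3]$, and $|(A,B)|\le6$ at $\tau_0+3$. By iteration, $|(A,B)|\le10$ for all $\tau\ge\tau_0$.

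For a front, $(A,B)\to0$ as $y\to-\infty$. It would therefore satisfy $u=1+O(\delta^7)$ on all of $\R$, which contradicts $u(+\infty)=0$. So there is no front with speed $c\le\bar c$.

Waves of all speeds $c\ge2$ exist by Theorem \ref{T2}(1). A limit of such a wave at $-\infty$ would be a positive zero of $f$, and the wave would then be a front. So no such limit exists when $c\le\bar c$. \qed

\end{document}
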